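# Fisher–Hartwig Asymptotics for the Real and Quaternion Ginibre Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a joint moment of the characteristic polynomial of a real or quaternion Ginibre matrix at $l$ points is determined by the corresponding complex Ginibre moment and a determinant of size $l+1$. This yields Fisher–Hartwig asymptotics, on and off the real axis, for all exponents with real part greater than $-1$. The case of one real point settles a conjecture of Serebryakov and Simm. We also prove convergence to Gaussian multiplicative chaos on the real axis.

## 1 Main Result

Let $G^{\mathbb R}$ and $G^{\mathbb C}$ be $n\times n$ matrices of independent standard real, respectively complex, Gaussians. For even $n$, let $G^{\mathbb H}$ be the $n\times n$ matrix of independent blocks $\left(\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right)$, with $u,v$ independent standard complex Gaussians. We define
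$$Z^{\mathbb F}=\mathbb E\prod_{j=1}^l|\det(G^{\mathbb F}-a_j)|^{c_j}\quad(\mathbb F=\mathbb R,\mathbb H),\qquad Z^{\mathbb C}=\mathbb E\prod_{j=1}^l|\det(G^{\mathbb C}-a_j)|^{2c_j},\tag{1}$$
where the $a_j\in\mathbb C$ are distinct and $\operatorname{Re}c_j>-1$. The spectra of $G^{\mathbb R}$ and $G^{\mathbb H}$ are symmetric about the real axis. We therefore assume that each $\bar a_j$ is also among the points, with the same exponent as $a_j$.

The asymptotics of $Z^{\mathbb C}$ were found by Webb and Wong [16] for one point, and by Bourgade, Dubach, Hartung and Keles [5] for several points with positive exponents. See [18, 19] for further determinantal models. The ensembles $G^{\mathbb R}$ and $G^{\mathbb H}$ are Pfaffian, and near the real axis their local statistics differ from those of $G^{\mathbb C}$. Polynomial moments can be computed exactly [1, 13]. Serebryakov and Simm [13] conjectured the asymptotics of the non-integer moments for $G^{\mathbb R}$ at one real point of the bulk. Kivimae [10] proved the conjecture for integer exponents and also treated multi-point correlations. To our knowledge the non-integer case has remained open.

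We reduce both Pfaffian ensembles to the complex one by the idea of Lee and Yang [12]. For a Gaussian weight with point charges, they turn area integrals into contour integrals by Green's theorem. They then use total derivatives to reduce to finitely many contour weights, and obtain the ratio of two moment determinants. We carry out these steps for the skew products of $G^{\mathbb R}$ and $G^{\mathbb H}$.

Unless stated otherwise, the $c_j$ are real. We write $z=x+iy$, $d\sigma=dx\,dy/\pi$, $c=\sum_jc_j$ and
$$W(z)=\prod_{j=1}^l(z-a_j)^{c_j},\qquad w=|W|^2e^{-|z|^2},\qquad (f,g)=\int_{\mathbb C}f\,\bar g\,w\,d\sigma .$$
Let $\mathcal P_n$ be the space of polynomials of degree less than $n$, and let $\mathcal G$ be the Barnes function. The function $h(s)=2^{s/2}\Gamma(\frac{1+s}2)/\sqrt\pi$ satisfies
$$\int_0^\infty x^{s-1}e^{-x^2/2}dx=\sqrt{\tfrac\pi2}\,h(s-1)=\frac{\Gamma(s)}{h(s)},\qquad h(s+2)=(s+1)h(s).\tag{2}$$

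**Definition 1.** Starting from $a_j$, move vertically to the real axis and then to the left along it. Stop at the first other $a_k$ on the way, or at $-\infty$ if there is none. Let $\Sigma_j$ be this path, oriented towards $a_j$. Let $\Sigma_0$ be obtained in the same way, starting from $+\infty$. We put
$$I_j(p)=\int_{\Sigma_j}p(z)W(z)e^{-z^2/2}dz,\qquad 0\le j\le l.$$
Here $W$ is a continuous branch times a constant of modulus one, chosen positive if $\Sigma_j\subset\mathbb R$. For $p\in\mathcal P_n$, let $E_j(p)=p(a_j)$ for $j\ge1$, and let $E_0(p)$ be the coefficient of $z^{n-1}$. These functionals form two maps $I,E:\mathcal P_n\to\mathbb C^{l+1}$.

**Definition 2.** Let $m(s)=\int_0^\infty e^{-st-t^2/2}dt$ and $\mu(z)=i\operatorname{sgn}(y)\,m(2|y|)$. We put
$$B^{\mathbb R}(f,g)=\frac1{\sqrt{2\pi}}\iint_{x<x'}f(x)\overline{g(x')}\sqrt{w(x)w(x')}\,dx\,dx'+(\mu f,g),\qquad B^{\mathbb H}(f,g)=((\bar z-z)f,g).$$
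The operator $A^{\mathbb F}$ on $\mathcal P_n$ is defined by $(A^{\mathbb F}p,q)=B^{\mathbb F}(p,q)$.

**Theorem 1.** *Let $n>l$. There are unique $(l+1)\times(l+1)$ matrices $M^{\mathbb R},M^{\mathbb H}$ such that $EA^{\mathbb R}=M^{\mathbb R}I$ and $IA^{\mathbb H}=M^{\mathbb H}E$. They satisfy*
$$(Z^{\mathbb R})^2=Z^{\mathbb C}\,h(n)\Lambda\,|\det M^{\mathbb R}|,\qquad (Z^{\mathbb H})^2=Z^{\mathbb C}\,\frac{|\det M^{\mathbb H}|}{h(n)\Lambda},\tag{3}$$
*where*
$$\Lambda=\sqrt{2\pi}\prod_{j=1}^l\Big(\Gamma(1+c_j)\,|e^{-a_j^2/2}|\prod_{k\ne j}|a_j-a_k|^{c_k}\Big).$$

To state the asymptotics, we set
$$F=\frac{\mathcal G(n+c+1)}{\mathcal G(n+1)}\prod_j\frac{e^{c_j|a_j|^2}}{\mathcal G(1+c_j)}\prod_{i<j}|a_i-a_j|^{-2c_ic_j},\qquad \Theta=\frac{h(n)}{h(n+c)}\prod_{a_j\in\mathbb R}h(c_j)\prod_{a_j\notin\mathbb R}|a_j-\bar a_j|^{c_j}.$$

**Theorem 2.** *For every $K>1$ there are $C_0,\kappa>0$ with the following property. Let $n\ge2$, $l\ge1$, $c_j\ge-1+1/K$ and $\sum|c_j|\le K$. Suppose that*
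$$|a_i-a_j|\ge L\ \ (i\ne j),\qquad |a_j|\le\sqrt n-L,\qquad L\ge C_0\sqrt{\log n}.\tag{4}$$
*Then*
$$Z^{\mathbb R}=(F\Theta)^{1/2}e^{O(\mathcal E)},\qquad Z^{\mathbb H}=(F/\Theta)^{1/2}e^{O(\mathcal E)},\qquad \mathcal E=e^{-\kappa L^2}+\sum_{a_j\notin\mathbb R}|\operatorname{Im}a_j|^{-2}.\tag{5}$$
*The implied constants depend only on $K$.*

*The same holds for complex $c_j$ with $\operatorname{Re}c_j\ge-1+1/K$, with all constants depending also on $l$. The square roots are then continued analytically from real exponents.*

Stirling's formula and its analogue for $\mathcal G$ give
$$\frac{\mathcal G(n+c+1)}{\mathcal G(n+1)}=(2\pi)^{c/2}e^{-cn}n^{cn+c^2/2}\big(1+O(\tfrac1n)\big),\qquad \frac{h(n+c)}{h(n)}=n^{c/2}\big(1+O(\tfrac1n)\big).\tag{6}$$
Hence we obtain the next statement. Its case $l=1$, $\mathbb F=\mathbb R$ is the conjecture of [13].

**Corollary 1.** *For fixed distinct $x_j\in(-1,1)$ and $\operatorname{Re}c_j>-1$,*
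$$\mathbb E\prod_j\Big|\det\Big(\frac{G^{\mathbb F}}{\sqrt n}-x_j\Big)\Big|^{c_j}=\big(1+O(\tfrac1n)\big)\prod_{i<j}|x_i-x_j|^{-c_ic_j}\prod_je^{\frac{nc_j}2(x_j^2-1)}\,n^{\frac{c_j(c_j\mp1)}4}\left(\frac{(2\pi)^{c_j/2}h(c_j)^{\pm1}}{\mathcal G(1+c_j)}\right)^{1/2},$$
*with the upper signs for $\mathbb R$ and the lower signs for $\mathbb H$.*

Let $Y$ be the centered Gaussian field on $(-1,1)$ with covariance $-\log|x-x'|$. Let $Y_k(x)$ be its average over $[x-e^{-k},x+e^{-k}]$. For $0<\gamma<\sqrt2$, the measures $e^{\gamma Y_k(x)}dx/\mathbb Ee^{\gamma Y_k(x)}$ converge vaguely in probability as $k\to\infty$ [3]. The limit $\nu_\gamma$ is the Gaussian multiplicative chaos of $Y$.

**Theorem 3.** *Let $\mathbb F\in\{\mathbb R,\mathbb H\}$ and $0<\gamma<\sqrt2$. As $n\to\infty$,*
$$\frac{|\det(G^{\mathbb F}-\sqrt n\,x)|^\gamma}{\mathbb E|\det(G^{\mathbb F}-\sqrt n\,x)|^\gamma}\,dx\ \longrightarrow\ \nu_\gamma$$
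*in law, for the vague topology on $(-1,1)$.*

**Remark.** For $G^{\mathbb R}$, the condition $\operatorname{Re}c_j>-1$ is the full range of integrability. For $G^{\mathbb H}$, the moments at real points remain finite for $-2<\operatorname{Re}c_j\le-1$. We do not treat that range, nor points closer than (4) allows.

Theorem 1 is a planar counterpart of Widom's finite rank relation between the three Hermitian symmetry classes [17]. Theorem 3 follows from the uniformity in $l$ by the truncated second moment method of [3, 11]. An error term uniform in the number of points also appears in [18], for the spherical ensemble.

## 2 Proof of Theorem 1

### 2.1 Skew Products via Green's Theorem

**Lemma 1.** *We have $(Z^{\mathbb R})^2=h(n)Z^{\mathbb C}\det A^{\mathbb R}$ and $(Z^{\mathbb H})^2=h(n)^{-1}Z^{\mathbb C}\det A^{\mathbb H}$.*

*Proof.* For $0\le j,k<n$, put $v_j=\int_{\mathbb R} x^j\sqrt w\,dx$ and
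$$S_{jk}=\iint_{\mathbb R^2}x^jx'^k\operatorname{sgn}(x'-x)\sqrt{w(x)w(x')}\,dx\,dx'+2i\iint_{y>0}(z^j\bar z^k-z^k\bar z^j)|W|^2e^{y^2-x^2}\operatorname{erfc}(\sqrt2y)\,dx\,dy.$$
The Pfaffian formula for the real ensemble [14, 7] states that
$$Z^{\mathbb R}=\frac{\operatorname{Pf}S}{2^{n(n+1)/4}\prod_{k=1}^n\Gamma(k/2)},$$
where, for odd $n$, $S$ is bordered by the column $v$ and the row $-v^T$.

For both parities the square of this Pfaffian is
$$\det(S+vv^T)=\det S+v^T\operatorname{adj}(S)v.$$
Indeed, the second term vanishes for even $n$. For odd $n$ the first term vanishes and the second is the bordered determinant.

Since $e^{2y^2}\operatorname{erfc}(\sqrt2y)=\sqrt{2/\pi}\,m(2y)$, we have $S_{jk}+v_jv_k=2\sqrt{2\pi}\,B^{\mathbb R}(z^j,z^k)$. The duplication formula then gives
$$(Z^{\mathbb R})^2=h(n)\,\frac{\det[B^{\mathbb R}(z^j,z^k)]}{\prod_{k<n}k!}.$$
By Andréief's identity, $Z^{\mathbb C}=\det[(z^j,z^k)]/\prod_{k<n}k!$. This proves the first claim.

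The Pfaffian formula for the quaternion ensemble [8, 9] states that $Z^{\mathbb H}$ is $\operatorname{Pf}[B^{\mathbb H}(z^j,z^k)]$ divided by its value at $W=1$. At $W=1$ we have $A^{\mathbb H}z^k=kz^{k-1}-z^{k+1}$, with $z^n$ omitted. This operator has determinant $1\cdot3\cdots(n-1)=h(n)$. ∎

Let $V(z)=\prod_j(z-a_j)$, so that $\ker E=V\mathcal P_{n-l-1}$. For $p\in\ker E$ we define
$$Dp=p'+\Big(\sum_j\frac{c_j}{z-a_j}-z\Big)p\ \in\mathcal P_n.$$

**Proposition 1.** *For $p\in\ker E$ we have $I(Dp)=0$, $A^{\mathbb H}p=Dp$ and $A^{\mathbb R}Dp=p$.*

*Proof.* The function $(Dp)We^{-z^2/2}$ is the derivative of $pWe^{-z^2/2}$. The latter vanishes at both ends of every $\Sigma_j$, because $1+c_k>0$. Hence $I(Dp)=0$.

For $q\in\mathcal P_n$ we have
$$(Dp)\,\bar q\,w=\partial_z(p\bar qw)+(\bar z-z)\,p\bar qw.\tag{7}$$
When Green's theorem is applied below, a circle of radius $\epsilon$ about $a_k$ contributes $O(\epsilon^{2+2c_k})$, which tends to zero. Integrating (7) thus gives $(Dp,q)=B^{\mathbb H}(p,q)$.

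From $m'(s)=sm(s)-1$ we get $\partial_z\mu=(\bar z-z)\mu-1$ for $y\ne0$. Multiplying (7) by $\mu$ gives
$$\mu\,(Dp)\,\bar q\,w=\partial_z(\mu p\bar qw)+p\bar qw.$$
We apply Green's theorem in each half-plane. Since $\mu(x\pm i0)=\pm i\sqrt{\pi/2}$, we get
$$(\mu Dp,q)=(p,q)-\frac1{\sqrt{2\pi}}\int_{\mathbb R}p\,\bar q\,w\,dx.$$
On the real axis, $W'/W$ is real by symmetry. So $(Dp)\sqrt w$ is the derivative of the absolutely continuous function $p\sqrt w$. The double integral term of $B^{\mathbb R}(Dp,q)$ therefore equals $(2\pi)^{-1/2}\int_{\mathbb R}p\bar qw\,dx$. The two contour terms cancel, and $B^{\mathbb R}(Dp,q)=(p,q)$. ∎

### 2.2 A Determinant of Contour Integrals

Let $\Delta=\prod_{i<j}|a_i-a_j|$. The next formula is of Anderson–Varchenko type [2, 15]. We prove it for our contours.

**Lemma 2.** *We have $\big|\det[I_j(z^k)]_{j,k=0}^l\big|=\Lambda\Delta$.*

*Proof.* Symmetry of the points is not needed here. Put $b_k=1+c_k$, $\eta_0=VWe^{-z^2/2}$ and $\eta_k=\eta_0/(z-a_k)$. Let $J_l=\det[\int_{\Sigma_j}\eta_k\,dz]_{j,k=0}^l$.

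Evaluation at the $a_j$ shows that the coefficient matrix of $V,V/(z-a_1),\dots,V/(z-a_l)$ has determinant of modulus $\Delta$. We must therefore show that $|J_l|=\Lambda\Delta^2$. Since $J_0=\sqrt{2\pi}$, it suffices to prove
$$|J_l|=\Gamma(b_l)\,|e^{-a_l^2/2}|\prod_{1\le k<l}|a_l-a_k|^{b_l+b_k}\cdot|J_{l-1}|.\tag{8}$$

If some point is non-real, let $a_l$ be one farthest from the real axis, and move it vertically to infinity. Otherwise let $a_l$ be the rightmost point, and move it to $+\infty$. Write $\equiv$ for equality of integrals over every $\Sigma_j$. For $1\le k<l$ we have
$$\partial_{a_l}\eta_0=-b_l\eta_l,\qquad \partial_{a_l}\eta_k=\frac{b_l(\eta_k-\eta_l)}{a_l-a_k}.$$
The moving endpoint contributes nothing, because $\eta_0$ and $\eta_k$ vanish there. The relation $\partial_z\eta_0\equiv0$ reads $b_l\eta_l\equiv z\eta_0-\sum_{1\le k<l}b_k\eta_k$. Differentiating it shows that the derivative of $\int\eta_l$ is the integral of
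$$-\eta_0-a_l\eta_l+\sum_{1\le k<l}\frac{b_k(\eta_l-\eta_k)}{a_l-a_k}.$$
Taking the trace of this linear system, we get
$$\partial_{a_l}J_l=\Big(-a_l+\sum_{1\le k<l}\frac{b_l+b_k}{a_l-a_k}\Big)J_l.$$
It is therefore enough to check (8) asymptotically as $a_l\to\infty$.

Consider the row of $\Sigma_l$ in the non-real case, and the row of $\Sigma_0$ in the real case. By Laplace's method at the endpoint $a_l$, its entry in column $l$ has modulus asymptotic to
$$\Gamma(b_l)\,|e^{-a_l^2/2}|\,|a_l|^{b_1+\dots+b_{l-1}-b_l}.$$
Its other entries are smaller by a factor $O(1/|a_l|)$.

Divide each of the remaining $l$ rows by $|a_l|^{b_l}$ and by a suitable phase. They then converge to the rows of $J_{l-1}$, with a zero in column $l$. Expanding the determinant gives (8). ∎

### 2.3 Reduction to Size $l+1$

The map $D$ raises the degree by one and changes the sign of the leading coefficient. Thus $\mathcal P_n=D(\ker E)\oplus\mathcal P_{l+1}$. By Proposition 1 and Lemma 2, the map $I$ is onto and $\ker I=D(\ker E)$. The map $E$ is also onto. Since $A^{\mathbb H}$ maps $\ker E$ to $\ker I$ and $A^{\mathbb R}$ maps $\ker I$ to $\ker E$, the matrices $M^{\mathbb H}$ and $M^{\mathbb R}$ exist and are unique.

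With $0\le k<n-l-1$, consider the two bases
$$(z^kV;\ 1,\dots,z^{l-1},z^{n-1}),\qquad (D(z^kV);\ 1,\dots,z^l).$$
Both have determinant $\pm1$ relative to the monomials. On the last $l+1$ vectors of the first basis, $|\det E|=\Delta$. On those of the second, $|\det I|=\Lambda\Delta$.

Write $A^{\mathbb H}$ from the first basis to the second, and $A^{\mathbb R}$ from the second to the first. By Proposition 1, both matrices are block triangular with an identity block. Hence
$$|\det A^{\mathbb H}|=|\det M^{\mathbb H}|/\Lambda,\qquad |\det A^{\mathbb R}|=\Lambda\,|\det M^{\mathbb R}|.$$
Lemma 1 now gives (3). ∎

## 3 Proof of Theorem 2

The exponents are real until Section 3.4. The constants $C,\kappa>0$ depend only on $K$ and may change from line to line. We call a quantity *small* if it is $O(n^Ce^{-\kappa L^2})$, and we write $\alpha\simeq\beta$ if $\alpha/\beta-1$ is small. For $C_0$ large, a small quantity is $O(e^{-\kappa L^2/2})$. By (4), $l\le4n/L^2<n$. So a sum of $l$ small terms is small, which will give the uniformity in $l$.

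### 3.1 Several Estimates

Put $r=L/8$. In this subsection we use only that the points are at distance at least $4r$ from each other and from the circle $|z|=\sqrt n$. This will allow us to add points with exponent zero.

For $j\ge1$, let $\zeta=z-a_j$, $\Omega_j=\{|\zeta|<r\}$, $\Omega_j'=\{|\zeta|<r/2\}$ and
$$g_j(z)=e^{\bar a_jz-|a_j|^2/2}\prod_{k\ne j}|a_j-a_k|^{-c_k}\Big(\frac{z-a_k}{a_j-a_k}\Big)^{-c_k}.$$
For $j=0$, let $\zeta=z$, $c_0=c$ and
$$\Omega_0=\{|z|>\sqrt n-r\},\qquad\Omega_0'=\{|z|>\sqrt n-r/2\},\qquad g_0(z)=\prod_{k=1}^l(1-a_k/z)^{-c_k}.$$
All powers are principal. With $t=|\zeta|^2$, we have $|g_j|^2w=t^{c_j}e^{-t}$ on $\Omega_j$.

Consider the functions
$$e_{j,k}=N_{j,k}^{-1/2}\,\zeta^kg_j\,\mathbf 1_{\Omega_j},\qquad k\ge0\ \text{ if } j\ge1,\qquad -\infty<k<n\ \text{ if } j=0.$$
Here $N_{j,k}$ is the integral of $t^{\alpha-1}e^{-t}$, with $\alpha=k+c_j+1$, over the range of $t$ in $\Omega_j$. These functions are orthonormal. We call $e_{j,0}$, $e_{j,1}$ for $j\geq 1$, and $e_{0,n-1}$, $e_{0,n-2}$, the *leading* ones. For $p\in\mathcal P_n$, the Taylor or Laurent expansion of $p/g_j$ reads
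$$p=\sum_k(p,e_{j,k})\,e_{j,k}\quad\text{on }\Omega_j.\tag{9}$$

Let $P$ be the orthogonal projection onto $\mathcal P_n$. For an orthonormal basis $\{\varphi_i\}$ of $\mathcal P_n$, let
$$\rho(z)=w(z)\sum_i|\varphi_i(z)|^2=w(z)\sup_{p\in\mathcal P_n}\frac{|p(z)|^2}{\|p\|^2}.$$

For $\alpha>-1$ put $Q_\alpha(t)=\Gamma(\alpha)^{-1}\int_t^\infty u^{\alpha-1}e^{-u}du$. For $s$ near $0$, Fubini's theorem gives
$$\int_0^\infty t^sQ_\alpha(t)\,dt=\frac{\Gamma(\alpha+s+1)}{(s+1)\Gamma(\alpha)}.\tag{10}$$
For $\alpha>0$ we have $Q_\alpha-Q_{\alpha-1}=t^{\alpha-1}e^{-t}/\Gamma(\alpha)$, and Chernoff's bound gives
$$|Q_\alpha(t)-\mathbf 1_{t<\alpha}|\le e^{-(\sqrt t-\sqrt\alpha)^2}.\tag{11}$$
For bounded $\alpha$ and $t\ge1$ we also have $Q_\alpha(t)=O(e^{-t/2})$. We define
$$\tilde\rho(z)=Q_{n+c}(|z|^2)-\sum_{j=1}^lQ_{c_j}(|z-a_j|^2).$$
By (10), $\int\tilde\rho\,d\sigma=n=\int\rho\,d\sigma$. As in the theory of Bergman kernels [4], we combine this equality with a local upper bound.

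**Lemma 3.** *The integral $\int|\rho-\tilde\rho|\,d\sigma$ is small. For every leading function $e$, the norm $\|e-Pe\|$ is small.*

*Proof.* Put $\hat\rho=w\sum_k|e_{j,k}|^2$ on each $\Omega_j'$, and $\hat\rho=(1-e^{-r^2/4})^{-1}$ elsewhere. On $\Omega_j'$, (9) and Bessel's inequality give $\rho\le\hat\rho$. At any other point $z$, the same bound follows from the expansion on the disc of radius $r/2$ about $z$, with exponent zero.

We claim that $\hat\rho-\tilde\rho$ is small in $L^1$. By the bounds on $Q_\alpha$, and up to an error small in $L^1$, the function $\tilde\rho$ equals $1-Q_{c_j}(t)$ on $\Omega_j'$ for $j\ge1$, equals $Q_{n+c}(t)$ on $\Omega_0'$, and equals $1$ elsewhere.

Fix $j$. Let $R'$ be the radius of $\partial\Omega_j'$, and let $R$ be the mean of the radii of $\partial\Omega_j$ and $\partial\Omega_j'$. Put $q=(R'/R)^2$ and $\tau_k=\int_{\Omega_j'}|e_{j,k}|^2w\,d\sigma$. The substitution $t=qu$ gives
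$$\tau_k\le q^\alpha e^{-(q-1)R^2}\le q^{\alpha-R^2}e^{-r^2/16},$$
where we used $q-1-\log q\ge(\sqrt q-1)^2$. The indices with $q^{\alpha-R^2}\le1$ thus contribute a geometric series with sum $O(\sqrt n\,e^{-r^2/16})$.

There are $O(n)$ other indices, and for them $N_{j,k}\simeq\Gamma(\alpha)$ by (11). The sum of $t^{\alpha-1}e^{-t}/\Gamma(\alpha)$ over these indices telescopes. It equals $Q_{\alpha_*}-Q_{c_j}$ if $j\ge1$, and $Q_{n+c}-Q_{\alpha_*}$ if $j=0$, where $|\alpha_*-R^2|\le1$. Applying (11) to $Q_{\alpha_*}$ proves the claim.

It follows that the non-negative function $\hat\rho-\rho$ has small integral. This proves the first assertion. The $e_{j,k}$ are also orthogonal on $\Omega_j'$, so (9) gives
$$\int_{\Omega_j'}(\hat\rho-\rho)\,d\sigma=\sum_k\tau_k\big(1-\|Pe_{j,k}\|^2\big)=\sum_k\tau_k\|e_{j,k}-Pe_{j,k}\|^2.$$
For the leading functions, $\tau_k\ge1/2$ by (11). This proves the second assertion. ∎

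Let
$$d(z)=\prod_{k=1}^l\min(1,|z-a_k|)^{c_k},\qquad H(z)=d(z)\min\big(1,e^{-(|z|^2-4n)/4}\big).$$
We write $f\approx g$ if $|f-g|\sqrt w\le\varepsilon H$ with a small constant $\varepsilon$.

**Lemma 4.** *For $p\in\mathcal P_n$ we have $|p|\sqrt w\le C\|p\|H$. For every leading function $e$ we have $Pe\approx e$.*

*Proof.* If $f$ is holomorphic on the disc $U$ of radius $3$ about $z$, then
$$|f(z)|^2w(z)\le C\,d(z)^2\int_U|f|^2w\,d\sigma.\tag{12}$$
To see this, expand $f$ as in (9). Use the disc of radius $2$ about $a_k$ if $|z-a_k|<1$, and the unit disc about $z$ otherwise.

This proves the first claim for $|z|^2\le4n$. For $t=|z|^2>4n$, we apply the maximum principle to $p/(z^{n-1}g_0)$ and use $(t/4n)^{n-1+c}\le e^{(t-4n)/2}$.

If $U$ does not meet the boundary of the support of $e$, the same argument applies to $e-Pe$, whose norm is small. Otherwise $|e|^2w$ is small on $U$. Then $\int_U|Pe|^2w\,d\sigma$ is small, and we apply (12) to $Pe$. ∎

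### 3.2 The Complex Ensemble

The next formula is known to leading order in the cases of [5, 16]. We prove it because we need the error term.

**Proposition 2.** *We have $Z^{\mathbb C}\simeq F$.*

*Proof.* Differentiating the Gram determinant gives $\partial_{c_j}\log Z^{\mathbb C}=\int\log|z-a_j|^2\rho\,d\sigma$. Since $\rho\le CH^2$, we have
$$\int\log^2|z-a_j|\,(\rho+|\tilde\rho|)\,d\sigma\le n^C.$$
By Lemma 3 and the Cauchy–Schwarz inequality, we may replace $\rho$ by $\tilde\rho$ with a small error.

The mean of $\log|\zeta-a|^2$ over $|\zeta|^2=t$ is $\log\max(t,|a|^2)$. By (10),
$$\int_0^\infty Q_\alpha(t)\log t\,dt=\alpha\Big(\frac{\Gamma'}{\Gamma}(1+\alpha)-1\Big)=\frac{\mathcal G'}{\mathcal G}(1+\alpha)-\frac{\log2\pi-1}2.$$
Using the bounds on $Q_\alpha$, we obtain, up to a small error,
$$\partial_{c_j}\log Z^{\mathbb C}=\frac{\mathcal G'}{\mathcal G}(n+c+1)+|a_j|^2-\frac{\mathcal G'}{\mathcal G}(1+c_j)-\sum_{k\ne j}c_k\log|a_j-a_k|^2=\partial_{c_j}\log F.$$
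We integrate along the segment from $0$ to $(c_1,\dots,c_l)$. ∎

### 3.3 The Two Finite Determinants

Put $y_j=\operatorname{Im}a_j$, $y_0=0$ and $s_j=2|y_j|$. For non-real $a_j$ we have $s_j\ge8r$, and we define
$$\lambda_j^{\mathbb R}=\frac{\int_{|\zeta|<r}m(s_j+2\operatorname{Im}\zeta)\,|\zeta|^{2c_j}e^{-|\zeta|^2}d\sigma}{\int_0^rt^{c_j}e^{-s_jt+t^2/2}dt},\qquad \lambda_j^{\mathbb H}=\frac{\Gamma(1+c_j)}{\int_0^r(s_j-t)\,t^{c_j}e^{-s_jt+t^2/2}dt}.\tag{13}$$
For real $a_j$ we put $\lambda_j^{\mathbb R}=\lambda_j^{\mathbb H}=h(c_j)$.

**Proposition 3.** *We have*
$$\Lambda|\det M^{\mathbb R}|\simeq\frac{\prod_j\lambda_j^{\mathbb R}}{h(n+c)},\qquad \frac\Lambda{|\det M^{\mathbb H}|}\simeq\frac{\prod_j\lambda_j^{\mathbb H}}{h(n+c)}.$$

*Proof.* **Step 1: preparation.** Write $e_j=e_{j,0}$ for $j\ge1$ and $e_0=e_{0,n-1}$. Their normalizing constants satisfy $N_j\simeq\Gamma(1+c_j)$ and $N_0\simeq\Gamma(n+c)$. By (9), $E_j(p)=\epsilon_j(p,e_j)$, where $\epsilon_j=N_j^{-1/2}g_j(a_j)$ and $\epsilon_0=N_0^{-1/2}$. Substituting these values gives
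$$\Lambda^*:=\Lambda\prod_{j=0}^l\epsilon_je^{-y_j^2}\simeq\sqrt{2\pi}\,N_0^{-1/2}\prod_{j=1}^lN_j^{1/2}.\tag{14}$$

On $\Sigma_j$ we have $|We^{-z^2/2}|=e^{y^2}\sqrt w$ and $|y|\le|y_j|$. The integrals of $H$ over $\mathbb R$ and $\Sigma_j$, and the integral of $(1+|z|^2)H^2$ over $\mathbb C$, are at most $n^C$. Every function $f$ used below satisfies $|f|\sqrt w\le n^CH$. Hence the following facts hold.

* (a) The quantities $B^{\mathbb R}(f,g)$ and $e^{-y_j^2}I_j(f)$ change by a small amount when $f$ and $g$ are replaced by $\approx$-equivalent functions.
* (b) If $a_j\notin\mathbb R$ and $f=0$ on $\Omega_j$, then $e^{-y_j^2}I_j(f)$ is small. Indeed, $y^2-y_j^2\le-4r^2$ on $\Sigma_j\setminus\Omega_j$.
* (c) Let $T$ be a matrix of size $l+1$ whose inverse has entries at most $n^C$. Then a small change in the entries of $T$ multiplies $\det T$ by a factor $\simeq1$.

Let $\mathcal R$ consist of $0$ and the indices of the real points. We order it so that the intervals $\Sigma_j$ run from left to right; thus $0$ comes last. By symmetry, $g_j$ is positive on $\mathbb R\cap\Omega_j$ for $j\in\mathcal R$.

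**Step 2: the real ensemble.** For each $k\in\mathcal R$ we add a point with exponent zero, at $a_k-4r$ if $k\ne0$ and at $\sqrt n-4r$ if $k=0$. This does not change $w$, and Section 3.1 applies to the enlarged set. The maps $E$ and $I$ still refer to the original points.

For $k\in\mathcal R$, let $f_k$ be the function $e_{\cdot,0}$ of the added point. For $k\notin\mathcal R$, let $f_k=e_k$. Applying $EA^{\mathbb R}=M^{\mathbb R}I$ to the polynomials $Pf_k$ gives
$$\Lambda|\det M^{\mathbb R}|=\Lambda^*\,\frac{|\det[B^{\mathbb R}(Pf_k,Pe_j)]|}{|\det[e^{-y_j^2}I_j(Pf_k)]|}.\tag{15}$$
We compute both matrices with $P$ removed.

For $k\in\mathcal R$, the number $\beta=\int_{\mathbb R} f_k\sqrt w\,dx\simeq\sqrt{2\pi}$ does not depend on $k$. The supports are disjoint, so for $j,k\in\mathcal R$ we have
$$I_j(f_k)=\beta\,\delta_{jk},\qquad B^{\mathbb R}(f_k,e_j)=\frac{\beta\,\beta_j}{\sqrt{2\pi}}\,\mathbf 1_{k\preceq j}.$$
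Here, by (2) and (11),
$$\beta_j=N_j^{-1/2}\int_{-r}^r|t|^{c_j}e^{-t^2/2}dt\simeq\frac{\sqrt{2\pi}\,h(c_j)}{N_j^{1/2}},\qquad \beta_0=N_0^{-1/2}\int_{\sqrt n-r}^\infty x^{n+c-1}e^{-x^2/2}dx\simeq\frac{N_0^{1/2}}{h(n+c)}.$$

All other off-diagonal entries are zero, or small by (b). For $j\notin\mathcal R$, the entry $|B^{\mathbb R}(e_j,e_j)|=|(\mu e_j,e_j)|$ is $N_j^{-1}$ times the numerator of $\lambda_j^{\mathbb R}$. On $\Sigma_j\cap\Omega_j$ write $z=a_j-i\operatorname{sgn}(y_j)t$. Up to a constant phase,
$$e^{-y_j^2}\,e_j\,We^{-z^2/2}=N_j^{-1/2}\,t^{c_j}e^{-s_jt+t^2/2}.\tag{16}$$
So $e^{-y_j^2}|I_j(e_j)|$ is $N_j^{-1/2}$ times the denominator of $\lambda_j^{\mathbb R}$.

All diagonal entries have modulus between $n^{-C}$ and $n^C$, and the matrix $[\mathbf 1_{k\preceq j}]$ has a bidiagonal inverse. By Lemma 4, (a) and (c), we may therefore use these entries in (15). With (14), this gives the first formula.

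**Step 3: the quaternion ensemble.** We have $A^{\mathbb H}p=P[(\bar z-z)p]$. Put
$$u_k=(\bar a_k-z)e_k\quad(k\ge1),\qquad u_0=\frac{N_{0,n-1}}{N_{0,n-2}}\,\frac{e_0}z.$$
By (9) and integration in polar coordinates, the functions $\bar\zeta e_k$ for $k\ge1$, $ze_0$, and $\bar ze_0-u_0$ are orthogonal to $\mathcal P_n$. Hence $P[(\bar z-z)e_k]=Pu_k$. Each $u_k$ is a combination of leading functions with coefficients at most $n^C$. Lemma 4 then gives $A^{\mathbb H}Pe_k\approx u_k$.

We apply $IA^{\mathbb H}=M^{\mathbb H}E$ to the polynomials $Pe_k$. The numbers $(Pe_k,e_j)-\delta_{jk}$ are small. Therefore
$$\frac{|\det M^{\mathbb H}|}\Lambda\simeq\frac{|\det T|}{\Lambda^*},\qquad T_{jk}=e^{-y_j^2}I_j(u_k),\tag{17}$$
provided that (c) applies to $T$.

Consider the block $j,k\in\mathcal R$. For $k\ne0$, column $k$ has $\beta_k'$ in row $k$ and $-\beta_k'$ in the next row. Since $n$ is even, column $0$ is $\beta_0'$ times the sum of the first and last unit vectors. By (2) and (11),
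$$\beta_k'=N_k^{-1/2}\int_0^rt^{1+c_k}e^{-t^2/2}dt\simeq\frac{N_k^{1/2}}{h(c_k)},\qquad \beta_0'\simeq\frac{n+c-1}{N_0^{1/2}}\int_0^\infty x^{n+c-2}e^{-x^2/2}dx=\sqrt{\frac\pi2}\,\frac{h(n+c)}{N_0^{1/2}}.$$
Replace each row of this block by the sum of it and all preceding rows. The block becomes diagonal except for its last column, and its determinant is $2\prod_{k\in\mathcal R}\beta_k'$.

The other off-diagonal entries of $T$ are zero, or small by (b). For $j\notin\mathcal R$, (16) gives $|T_{jj}|\simeq N_j^{1/2}/\lambda_j^{\mathbb H}$. Thus (c) applies, and (14) and (17) give the second formula. ∎

Theorem 1 and Propositions 2 and 3 now give
$$(Z^{\mathbb F})^2\simeq F\cdot\Big(\frac{h(n)}{h(n+c)}\prod_j\lambda_j^{\mathbb F}\Big)^{\pm1},\tag{18}$$
with the upper sign for $\mathbb R$ and the lower sign for $\mathbb H$. For $|\eta|\le s/8$ and $0\le t\le s/8$ we have
$$m(s+2\eta)=\frac1s-\frac{2\eta}{s^2}+O\Big(\frac{1+\eta^2}{s^3}\Big),\qquad e^{t^2/2}=1+O(t^2e^{st/16}).$$
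We insert these in (13). The term linear in $\eta$ integrates to zero, and for non-real $a_j$ we get
$$\lambda_j^{\mathbb F}=s_j^{c_j}\big(1+O(s_j^{-2})+O(e^{-r^2/2})\big).\tag{19}$$
This proves (5) for real exponents.

### 3.4 Complex Exponents

Constants may now depend on $l$. We take one independent exponent for each real point and one for each conjugate pair. Each ranges over the rectangle
$$\mathcal K=\Big\{s:\ -1+\tfrac1{2K}\le\operatorname{Re}s\le2K,\ |\operatorname{Im}s|\le2K\Big\}.$$
The integrals in (13) are holomorphic in $c_j$, and the proof of (19) is uniform on $\mathcal K$. So the right side $\Phi$ of (18) is holomorphic and does not vanish.

Replacing the exponents by their real parts changes $|\Phi|$ by a factor between $n^{-C}$ and $n^C$, by (6) and (19). The same replacement does not decrease $|Z^{\mathbb F}|$. Hence the holomorphic function $f=(Z^{\mathbb F})^2/\Phi-1$ is bounded by $n^C$, and it is small for real exponents.

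Apply the two-constants theorem in the upper and lower halves of $\mathcal K$, one variable at a time. The harmonic measure of the real side is bounded below on the set of exponents allowed in Theorem 2. So $f$ is small on that set, with a smaller $\kappa$. Thus (18) holds for complex exponents, and (5) follows from (19) by taking the analytic square root. ∎

## 4 Proof of Theorem 3

### 4.1 Discrete Averages

Fix a continuous $\phi\ge0$ supported in a compact interval $J\subset(-1,1)$. It suffices to prove convergence in law of the integrals of $\phi$.

Put $X(x)=\log|\det(G^{\mathbb F}-\sqrt nx)|-nx^2/2-\ell_n$. By (6) and Theorem 2 with $L=\log n$, the constant $\ell_n$ can be chosen so that
$$\log\mathbb Ee^{\sum c_jX(x_j)}=\sum_j\Big(\frac{c_j^2}4\log n+\Psi(c_j)\Big)-\sum_{i<j}c_ic_j\log|x_i-x_j|+o(1),\tag{20}$$
where $\Psi$ is a fixed smooth function with $\Psi(s)=O(s^2)$. This holds uniformly for any number of points in a compact subset of $(-1,1)$ at mutual distance at least $n^{-1/2}\log n$, provided that $c_j\ge-1/2$ and $\sum|c_j|$ is bounded.

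Fix $0<\delta<1/4$. Let $\mathcal L=n^{-1/2+\delta}\mathbb Z$ and $k_n=\lfloor(\frac12-2\delta)\log n\rfloor$. For $k_0\le k\le k_n$, let $X_k(x)$ be the average of $X$ over $\mathcal L\cap[x-e^{-k},x+e^{-k}]$. Here $k_0$ is so large that these intervals, for $x\in J$, stay in a compact subset of $(-1,1)$. Put $X_\infty=X$.

Let $J_n$ be the set of points of $J$ at distance at least $n^{-1/2}\log n$ from $\mathcal L$. Then $|J\setminus J_n|\to0$. Finally, let $C_{kk'}(x,x')$ be the covariance of $Y_k(x)$ and $Y_{k'}(x')$, where the index $\infty$ means that the kernel is not averaged in that variable. It satisfies
$$C_{kk'}(x,x')=\min\big(k,k',-\log|x-x'|\big)+O(1).\tag{21}$$

**Lemma 5.** *Consider a bounded number of variables $X_{k_i}(x_i)$ with $x_i\in J$, and bounded real coefficients $s_i$. Assume that those with $k_i=\infty$ have $s_i\ge0$, and that their points lie in $J_n$ at mutual distance at least $n^{-1/2}\log n$. Then, uniformly,*
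$$\log\mathbb Ee^{\sum s_iX_{k_i}(x_i)}=\sum_{i<j}s_is_jC_{k_ik_j}(x_i,x_j)+\sum_{k_i<\infty}\frac{s_i^2}2C_{k_ik_i}(x_i,x_i)+\sum_{k_i=\infty}\Big(\frac{s_i^2}4\log n+\Psi(s_i)\Big)+o(1).$$

*Proof.* Apply (20). Each lattice point carries an exponent $O(n^{-\delta})$, and the moduli of these exponents have bounded sum. So the lattice points contribute $O(n^{-\delta}\log n)$ to the first sum in (20).

The second sum in (20) consists of Riemann sums for the $C_{k_ik_j}$, with at least $n^\delta$ nodes in each averaged variable and with diagonal terms omitted. The logarithm is monotone on each side of its singularity and is $O(\log n)$ at all the distances that occur. Its average over one of the intervals has total variation $O(\log n)$ in the other variable. Each Riemann sum therefore has error $O(n^{-\delta}\log n)$. ∎

### 4.2 The Truncated Second Moment

Since $\gamma<\sqrt2$, we can choose $0<\eta<\gamma$ such that $\theta:=\gamma^2-\xi^2/2<1$, where $\xi=\gamma-\eta$. Fix integers $k\ge j_0\ge k_0$. For $a\in\{k,\infty\}$ put
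$$U_a(x)=\frac{e^{\gamma X_a(x)}}{\mathbb Ee^{\gamma X_a(x)}},\qquad \hat U_a(x)=U_a(x)\,\mathbf 1\big\{X_j(x)\le(\gamma+\eta)j\ \text{ for } j_0\le j\le\min(a,k_n)\big\}.$$
For $x,x'\in J_n$ let $T_{ab}(x,x')=\mathbb E\,\hat U_a(x)\hat U_b(x')$.

**Step 1: the truncation.** By Lemma 5 and (21), for $x\in J_n$,
$$\mathbb E(U_a-\hat U_a)(x)\le\sum_{j=j_0}^{\min(a,k_n)}\mathbb E\big[U_a(x)e^{\eta(X_j(x)-(\gamma+\eta)j)}\big]\le C\sum_{j\ge j_0}e^{-\eta^2j/2}.\tag{22}$$

**Step 2: near the diagonal.** Let $|x-x'|<\epsilon<e^{-j_0}$, and put $j=\min(\lfloor-\log|x-x'|\rfloor,a,k_n)$. The indicator in $\hat U_a(x)$ is at most $e^{-\xi(X_j(x)-(\gamma+\eta)j)}$. If $a=k$, or if $|x-x'|\ge e^{-k_n}$, then Lemma 5 and (21) give
$$T_{aa}(x,x')\le Ce^{\theta j}\le C|x-x'|^{-\theta}.$$
In the remaining case we use the Cauchy–Schwarz inequality and the same bound with $j=k_n$:
$$T_{\infty\infty}(x,x')\le\sup_{u\in J_n}\mathbb E\,\hat U_\infty(u)^2\le Cn^{\gamma^2/2}e^{-\xi^2k_n/2}.$$
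These pairs have measure $O(e^{-k_n})$, so they contribute $n^{(\theta-1)/2+O(\delta)}$. We choose $\delta$ so that this tends to zero. Hence the integral of $T_{aa}$ over $|x-x'|<\epsilon$ is at most $C\epsilon^{1-\theta}+o(1)$.

**Step 3: away from the diagonal.** Let $|x-x'|\ge\epsilon$ and $j_0\le j_1\le k$. By Lemma 5, $T_{ab}\le C_\epsilon$. As in (22), dropping the conditions with $j>j_1$ changes $T_{ab}$ by at most $C_\epsilon\sum_{j>j_1}e^{-\eta^2j/2}$.

Weight the probability measure by $U_a(x)U_b(x')$, and let $n\to\infty$ along those $n$ for which $x,x'\in J_n$. By Lemma 5, the total mass tends to $e^{\gamma^2C_{ab}(x,x')}$. After normalization, the vector $(X_j(x),X_j(x'))_{j_0\le j\le j_1}$ converges in law to the corresponding vector of $Y$, shifted by $\gamma C_{ja}(\cdot,x)+\gamma C_{jb}(\cdot,x')$. Its coordinates have no atoms.

As $k\to\infty$, the mass and the shifts converge to their values at $a=b=\infty$. Since $j_1$ is arbitrary,
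$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \mathbf 1_{J_n}(x)\mathbf 1_{J_n}(x')\,|T_{ab}-T_{\infty\infty}|(x,x')=0.$$

**Step 4: conclusion.** Expand $\mathbb E\big(\int_{J_n}\phi\,(\hat U_\infty-\hat U_k)\,dx\big)^2$. Near the diagonal, discard the non-positive mixed terms and use Step 2. Elsewhere, use Step 3 and the bound $C_\epsilon$. The expectation then tends to zero as $n\to\infty$ and then $k\to\infty$. With (22), $|J\setminus J_n|\to0$ and $j_0\to\infty$, we obtain
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \mathbb E\Big|\int\phi\,U_\infty\,dx-\int\phi\,U_k\,dx\Big|=0.\tag{23}$$

For fixed $k$, Lemma 5 shows that the finite-dimensional distributions of $X_k$ converge to those of $Y_k$. It also shows that $\mathbb E\,U_k(x)U_k(x')$ converges uniformly to a continuous function. So Riemann sums approximate $\int\phi\,U_k\,dx$ in $L^2$, uniformly for large $n$. Hence this integral converges in law to $\int\phi\,e^{\gamma Y_k}/\mathbb Ee^{\gamma Y_k}\,dx$. As $k\to\infty$, the latter converges to $\int\phi\,d\nu_\gamma$. Together with (23), this proves Theorem 3. ∎
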